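# Multi-drawing Pólya urns without balance: possible limits, fluctuation expansions, and the law of the random amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the main theorem of Lasmar, Mailler and Selmi on $d$-colour urns with multiple drawing, and remove its balance assumption. We show that unstable equilibria are avoided with no hypothesis on the noise, even on the boundary of the simplex, and that stable equilibria are attained. At every stable equilibrium we expand the composition down to a Gaussian remainder, for an arbitrary spectrum. The expansion involves a random vector $W$ of amplitudes. At interior equilibria we prove that the joint law of $W$ is equivalent to Lebesgue measure. We also prove that the slow convergence rate is exact, both in the interior and on the boundary. The same method proves a transience conjecture of Maulik, Roy and Sadhukhan for $C^{1,1}$ memory functions.

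## 1. Model and known results

Fix $d\ge2$, $m\ge1$, $\mathcal V=\{1,\dots,d\}^m$ and $R:\mathcal V\to\mathbb Z^d$. The urn starts from a deterministic composition $U_0$. At step $n+1$ we draw $m$ balls, with or without replacement, record their colours $\xi_{n+1}\in\mathcal V$, and set
$$U_{n+1}=U_n+R(\xi_{n+1}).$$
The model of [LMS] is the case where $R$ ignores the order of the sample.

We assume *tenability*: the process can always continue, and $R_i(v)\ge0$ if colour $i$ does not occur in $v$. This sign condition is part of the tenability criterion in [LMS, Lemma 1].

Write $\sigma(u)=\sum_iu_i$, $T_n=\sigma(U_n)$ and $Z_n=U_n/T_n$. Let $\mathcal P$ be the probability simplex. For $\sigma(u)>0$ and $\sigma(x)=1$, put
$$p_v(u)=\prod_{k=1}^m\frac{u_{v_k}}{\sigma(u)},\qquad F(u)=\sum_vp_v(u)R(v),\qquad h(x)=F(x)-\sigma(F(x))\,x .$$
We write $\mathbb P_n,\mathbb E_n$ for conditioning on the past $\mathcal F_n$. For both sampling schemes,
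$$\mathbb P_n(\xi_{n+1}=v)=p_v(U_n)+O(1/T_n).\tag{1}$$

The urn is *balanced* if $\sigma(R(v))$ is a constant $S>0$. We do not assume this. We work instead on the events
$$\mathcal G=\{\liminf T_n/n>0\},\qquad \mathcal S=\{\text{each colour is present at infinitely many times}\}.$$
The event $\mathcal G$ is sure if $\sigma(R(v))\geq1$ for all $v$. The event $\mathcal S$ is sure if $R\ge0$ and all colours are initially present.

An *equilibrium* is a zero $\theta\in\mathcal P$ of $h$ with $\omega:=\sigma(F(\theta))>0$. The Jacobian $\nabla h(\theta)$ acts on $\{\sigma=0\}$. We call $\theta$

- *stable* if all eigenvalues of $\nabla h(\theta)$ have negative real part;
- *unstable* if some eigenvalue has positive real part;
- *weakly repelling* if $\langle x-\theta,h(x)\rangle\ge0$ for all $x\in\mathcal P$ near $\theta$.

Put $y=\omega\theta=F(\theta)$ and $\Omega_\theta=\{U_n/n\to y\}$. By the martingale strong law, $Z_n\to\theta$ implies $U_n/n\to F(\theta)$ a.s. on $\mathcal G$. So on $\mathcal G$ any limit of $Z_n$ is an equilibrium, and $\Omega_\theta=\mathcal G\cap\{Z_n\to\theta\}$ a.s.

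### Previous work

**The theorem we improve.** Theorem 1 of [LMS] concerns balanced urns. Part (a) gives $Z_n\to\theta$ under two assumptions:

- (A1) The zeros of $h$ are isolated, and $|x-\theta|^2$ is a strict Lyapunov function.
- (A2) All other zeros are weakly repelling and are never hit. Without replacement, if other zeros exist, all colour counts must also diverge.

Part (b) assumes a.s. convergence to a stable $\theta$. Let $\Lambda$ be an eigenvalue of $-\nabla h(\theta)$ with smallest real part. It gives Gaussian limits if $\operatorname{Re}\Lambda\ge S/2$, and otherwise asserts convergence of $n^{\operatorname{Re}\Lambda/S}(Z_n-\theta)$. Jordan blocks are restricted, and the last limit is not shown to be nonzero. Removing balance is posed as an open question. For unbalanced urns, [LMS] treats only $d=2$, with fluctuations only at scale $n^{-1/2}$.

**Convergence.** Mailler and Steiner [MS] prove convergence in probability for balanced urns under a contraction condition. They note that higher-order asymptotics are open in their setting.

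The classical theorems on avoiding unstable points [P, BST, RT] assume that the noise does not vanish in the unstable directions. For urns this can fail on the boundary. Renlund [R] treats boundary points in dimension one. Qiu et al. [QMMZ] replace the noise assumption by regularity and invertibility conditions on the random update maps, whereas urn updates are discontinuous.

**Fluctuations.** Zhang [Z] gives leading-order asymptotics for general stochastic approximations, allowing Jordan blocks. Maulik, Roy and Sadhukhan [MRS] give an expansion down to the Gaussian term in dimension one.

Densities of the slow-regime limit are known for *linear* models, namely single-draw urns [CMP, M] and balanced affine two-colour urns [KS]. For nonlinear drift, [MRS] lists the law of this limit as an open problem even in dimension one.

## 2. Results

**Theorem 1 (possible limits).**

(a) A.s. on $\mathcal G$, the limit set of $(Z_n)$ is internally chain transitive for $\dot x=h(x)$. If $h$ has finitely many zeros and a strict Lyapunov function, then $Z_n$ converges a.s. on $\mathcal G$.

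(b) A.s. on $\mathcal G\cap\mathcal S$, $Z_n$ does not converge to any unstable equilibrium. Such equilibria need be neither interior nor isolated. If $\theta$ is weakly repelling, then a.s. on $\Omega_\theta$, $\theta$ is a vertex and $Z_n=\theta$ for all large $n$.

(c) There is $m_0=m_0(R)$, equal to $m$ if $R\ge0$, with the following property. If $\theta$ is stable, then $\mathbb P(\Omega_\theta)>0$ if and only if the urn can reach a state with at least $m_0$ balls of each colour in the support of $\theta$.

This contains [LMS, Theorem 1(a)]. Under (A1), it gives $Z_n\to\theta$ a.s. on $\mathcal G\cap\mathcal S$ as soon as every other equilibrium is unstable or weakly repelling.

It also gives an exact criterion. Suppose that $R\ge0$, that no $R(v)$ is zero, and that $U_{0,i}\ge m$ for all $i$. Then **a hyperbolic zero is a limit with positive probability if and only if it is stable**. If all zeros are hyperbolic and a strict Lyapunov function exists, the support of $\lim Z_n$ is exactly the set of stable zeros.

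For an equilibrium $\theta$, define
$$A=DF(y),\qquad\Gamma=\sum_vp_v(\theta)(R(v)-y)(R(v)-y)^{\mathsf T},\qquad \Pi=\omega^{-1}(\mathrm{Id}-\theta\mathbf 1^{\mathsf T}).$$
Homogeneity of $F$ gives $A\theta=0$. On $\mathbb R^d/\mathbb R\theta\cong\{\sigma=0\}$, $A$ acts as $\mathrm{Id}+\nabla h(\theta)/\omega$. Thus $\theta$ is stable exactly when
$$a:=\max\operatorname{Re}\operatorname{spec}A<1,$$
and unstable exactly when $a>1$.

Write $t^A=e^{A\log t}$, and let $P_\lambda$ be the spectral projections of $A$. Let $P_+$ and $P_-$ be their sums over $\operatorname{Re}\lambda>\frac12$ and $\operatorname{Re}\lambda<\frac12$, and put $E_+=P_+\mathbb R^d$.

If no eigenvalue has real part $\frac12$, put $b_n=\sqrt n$ and
$$\Sigma=\int_0^1(t^{-A}P_-)\Gamma(t^{-A}P_-)^{\mathsf T}dt+\int_1^\infty(t^{-A}P_+)\Gamma(t^{-A}P_+)^{\mathsf T}dt .$$
Otherwise, let $\nu$ be the largest size of a Jordan block with real part $\frac12$. Put $b_n=\sqrt n(\log n)^{\nu-1/2}$ and
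$$\Sigma=\frac1{2\nu-1}\sum_{\operatorname{Re}\lambda=1/2}N_\lambda\Gamma N_\lambda^*,\qquad N_\lambda=\frac{(A-\lambda)^{\nu-1}P_\lambda}{(\nu-1)!}.$$

**Theorem 2 (expansion).** Let $\theta$ be stable, with $\mathbb P(\Omega_\theta)>0$. There are a random vector $W\in E_+$, defined on $\Omega_\theta$, and a deterministic polynomial map
$$\psi(t,z)=z+(\text{terms of degree at least 2 in }z)$$
such that $y_n:=y+\psi(\log n,n^{A-\mathrm{Id}}W)$ has the following properties.

(a) Conditionally on any event $\mathcal E\subset\Omega_\theta$ of positive probability,
$$\frac{U_n-ny_n}{b_n}\Rightarrow\mathcal N(0,\Sigma),\qquad \frac n{b_n}\Big(Z_n-\frac{y_n}{\sigma(y_n)}\Big)\Rightarrow\mathcal N(0,\Pi\Sigma\Pi^{\mathsf T}).$$

(b) A.s. on $\Omega_\theta$, $U_n=ny_n+O(n^{1/2+\gamma})$ for every $\gamma>0$. In particular, if $a>\frac12$,
$$Z_n-\theta=\Pi\,n^{A-\mathrm{Id}}W+o(n^{a-1}).\tag{2}$$

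If $a\le\frac12$, then $y_n=y$. If $a>\frac12$, then $1-a=\operatorname{Re}\Lambda/\omega$.

Let $I$ be the support of $\theta$, let $J$ be its complement, and put $M=(A_{ij})_{i,j\in J}$. Let $P_*$ be the sum of the $P_\lambda$ with $\operatorname{Re}\lambda>\frac12$ and $\lambda\notin\operatorname{spec}M$, and put $E_*=P_*\mathbb R^d$. For interior $\theta$ we have $P_*=P_+$.

**Theorem 3 (law of the amplitudes and exact rate).** In the setting of Theorem 2, suppose that $a>\frac12$.

(a) Given $\Omega_\theta$, the law of $P_*W$ is equivalent to Lebesgue measure on $E_*$. In particular, for interior $\theta$, the whole vector $W$ has an almost everywhere positive density on $E_+$.

(b) A.s. on $\Omega_\theta\cap\mathcal S$ there is an integer $j\ge0$ such that
$$|Z_n-\theta|\asymp n^{a-1}(\log n)^j,$$
with random constants. For interior $\theta$, $j+1$ is the largest size of a Jordan block with real part $a$.

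In particular, if $\theta$ is interior and a leading eigenvalue is non-real, then $n^{1-a}(Z_n-\theta)$ a.s. fails to converge on $\Omega_\theta$. The last assertion of [LMS, Theorem 1(b)] must then be replaced by (2).

**What is new.** The main contributions are Theorem 3, the multidimensional expansion in Theorem 2, and Theorem 1(b). Theorem 1(a), Theorem 1(c) and the leading-order part of Theorem 2 use established methods. We make no claim about sublinear growth, or about densities of the boundary amplitudes belonging to $\operatorname{spec}M$.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Three preliminary lemmas

**Lemma 1 (escape).** Given $\mu,\varepsilon,C>0$, consider the conditions
$$\begin{gathered}X_{n+1}\ge X_n+\Delta_{n+1},\qquad|\Delta_{n+1}|\le C,\\ \mathbb E_n\Delta_{n+1}\ge\Big(\frac\mu n-\frac C{n^{1+\varepsilon}}\Big)X_n+w_n,\qquad\mathbb E_n\Delta_{n+1}^2\le C\Big(\frac{X_n}n+w_n\Big),\end{gathered}\tag{3}$$
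where $X,\Delta,w$ are real adapted processes and $w\ge0$. There are $c_0>0$ and $N_0$, depending only on $\mu,\varepsilon,C$, such that the following hold.

(i) Let $N\ge N_0$ and let $\tau\geq N$ be a stopping time. If (3) holds on $\{N\le n<\tau,\ X_n>0\}$, then
$$\mathbb P_N\big(\tau=\infty,\ \liminf n^{-\mu}X_n\le0\big)\le e^{-c_0X_N}.$$

(ii) Let $\mathcal A_n\in\mathcal F_n$, and suppose that (3) holds on $\mathcal A_n\cap\{X_n>0\}$ for large $n$. Then $\liminf n^{-\mu}X_n>0$ a.s. on $\{\mathcal A_n\text{ eventually}\}\cap\{\limsup X_n>0\}$.

*Proof.* (i) Put $\mu_n=\mu/n-Cn^{-1-\varepsilon}$ and $\pi_n=\prod_{k=N}^{n-1}(1+\mu_k)$. For large $N_0$ we have $\mu_n\ge0$ and $\pi_n\asymp(n/N)^\mu$, uniformly in $n\ge N\ge N_0$. Hence $\sum_{n\ge N}1/(n\pi_n)$ is bounded uniformly in $N$. Define
$$\beta_N=c_0,\qquad\beta_{n+1}=\beta_n+\frac{4Cc_0^2}{n\pi_n},\qquad t_n=\frac{\beta_n}{\pi_n}.$$
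For small $c_0$ we have $c_0\le\beta_n\le2c_0\le1/C$. Therefore
$$t_{n+1}(1+\mu_n)\ge t_n+Ct_{n+1}^2/n,\qquad t_{n+1}\ge Ct_{n+1}^2 .$$
Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, (3) gives
$$\mathbb E_ne^{-t_{n+1}X_{n+1}}\le\exp\Big(-t_{n+1}\big((1+\mu_n)X_n+w_n\big)+Ct_{n+1}^2\big(\tfrac{X_n}n+w_n\big)\Big)\le e^{-t_nX_n}.$$
Thus $e^{-t_nX_n}$, stopped at $\tau$ or when $X_n\le0$, is a nonnegative supermartingale. Its a.s. limit is at least $1$ on the event in (i). Fatou's lemma proves (i).

(ii) Let $\mathcal E_k=\bigcap_{n\ge k}\mathcal A_n\cap\{\liminf n^{-\mu}X_n\le0\}$. By (i), $\mathbb P_N(\mathcal E_k)\le e^{-c_0X_N}$ for large $N$. By Lévy's 0–1 law, the left side tends to $1$ a.s. on $\mathcal E_k$. So $\limsup X_N\le0$ there. ∎

Fix an equilibrium $\theta$. Put $x_n=U_n/n-y$ and $V=\operatorname{span}\{R(v)-y:v\in I^m\}$. Note that $p_v(\theta)>0$ exactly when $v\in I^m$, so $V$ is the range of $\Gamma$. The next lemma replaces the usual noise assumption.

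**Lemma 2.** We have $R(v)\in\mathbb R^I$ for $v\in I^m$, and $A\mathbb R^I\subset V\subset\mathbb R^I$. The off-diagonal entries of $M$ are nonnegative.

Consequently $\operatorname{spec}A=\operatorname{spec}(A|_{\mathbb R^I})\cup\operatorname{spec}M$. The generalized eigenvectors of $A|_{\mathbb R^I}$ with nonzero eigenvalue lie in $V+\mathrm iV$. In particular, $E_*\subset V$.

*Proof.* For $j\in J$, the sum $0=y_j=\sum_{v\in I^m}p_v(\theta)R_j(v)$ has nonnegative terms, so they all vanish. Next, $F$ maps a neighbourhood of $y$ in $\mathbb R^I$ into $y+V$. Differentiating gives $A\mathbb R^I\subset V$.

For distinct $i,j\in J$ and $t\ge0$, only samples without colour $i$ contribute to $F_i(y+t\mathbf e_j)$. So $F_i(y+t\mathbf e_j)\ge0=F_i(y)$, which gives $A_{ij}\ge0$.

Finally, $A$ acts as $M$ on $\mathbb R^d/\mathbb R^I$, and $A$ is invertible on each generalized eigenspace with nonzero eigenvalue. This gives the remaining assertions. ∎

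**Lemma 3 (rare colours).** Suppose $J\ne\emptyset$, and let $\mu=\max\operatorname{Re}\operatorname{spec}M$. There is a nonzero vector $\ell\ge0$, supported in $J$, such that $X_n=\ell\cdot U_n$ satisfies $X_{n+1}\ge X_n+\Delta_{n+1}$ with $\Delta$ bounded. For small $|x_n|$ and large $n$,
$$\mathbb E_n\Delta_{n+1}=\big(\mu+O(|x_n|+1/n)\big)X_n/n,\qquad\mathbb E_n\Delta_{n+1}^2\le CX_n/n .$$

*Proof.* By Lemma 2 and Perron–Frobenius theory, $M$ has an irreducible diagonal block, indexed by some $K\subset J$, with a positive left eigenvector $\ell$ for $\mu$. Extend $\ell$ by zero.

Let $Y$ be the number of sampled balls with colour in $K$, and put $\Delta_{n+1}=\ell\cdot R(\xi_{n+1})\mathbf 1_{\{Y\ge1\}}$. Tenability gives $X_{n+1}\ge X_n+\Delta_{n+1}$. Moreover,
$$\mathbb P_n(Y\ge1)\le CX_n/n,\qquad\mathbb P_n(Y\ge2)\le C(X_n/n)^2\le C|x_n|X_n/n.$$
The first bound gives the second-moment estimate. The second allows us to replace $\mathbf 1_{\{Y\ge1\}}$ by $Y$ when computing the mean. Now
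$$\mathbb E_n[Y\,\ell\cdot R(\xi_{n+1})]=\sum_{j\in K}\frac{U_{n,j}}{T_n}\sum_{k=1}^m\mathbb E_n[\ell\cdot R(\xi_{n+1})\mid\text{ball }k\text{ has colour }j].$$
Let $\xi^{k,j}$ have $k$-th entry $j$ and other entries independent with law $\theta$. The conditional law above is within $O(|x_n|+1/n)$ of the law of $\xi^{k,j}$.

Differentiating $F$, and using $F_i(\theta)=0$, gives $\omega A_{ij}=\sum_k\mathbb ER_i(\xi^{k,j})$ for $i,j\in J$. So the inner sum equals $\omega\mu\ell_j+O(|x_n|+1/n)$. Since $T_n=n(\omega+O(|x_n|))$, the lemma follows. ∎

## 4. Proof of Theorem 1(a) and (b)

**Part (a).** We have
$$Z_{n+1}-Z_n=\frac{R(\xi_{n+1})-\sigma(R(\xi_{n+1}))Z_n}{T_{n+1}}=\frac{h(Z_n)+\zeta_{n+1}+O(1/T_n)}{T_n},\tag{4}$$
where the $\zeta_n$ are bounded martingale differences. We always have $\sum1/T_n=\infty$. On $\mathcal G$ we have $\sum T_n^{-2}<\infty$, so $\sum\zeta_{n+1}/T_n$ converges a.s. there.

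Now apply the following deterministic result [B, §§4–6]. Consider a bounded recursion $z_{n+1}=z_n+\gamma_n(h(z_n)+u_n+o(1))$, where $h$ is Lipschitz, $\gamma_n\to0$, $\sum\gamma_n=\infty$ and $\sum\gamma_nu_n$ converges. Its limit set is connected and internally chain transitive. It is a single zero of $h$ if there are finitely many zeros and a strict Lyapunov function.

**Unstable equilibria.** Let $\theta$ be unstable. We find an open ball $O$ around $y$ such that
$$\mathbb P(\mathcal S,\ U_n/n\in O\text{ eventually})=0.\tag{5}$$
By the Lindelöf property, countably many such balls cover the points $y$ of all unstable equilibria, so this suffices. By Lemma 2 there are two cases.

*Case 1: $M$ has an eigenvalue with real part greater than $1$.* For small $O$, the process $X_n$ of Lemma 3 satisfies (3) on $\{U_n/n\in O\}$, with an exponent greater than $1$ and $w_n=0$. On $\mathcal S$ we have $\limsup X_n>0$. Since $X_n\le Cn$, Lemma 1(ii) gives (5).

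*Case 2: $A|_{\mathbb R^I}$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda>1$.* We show that two independent continuations of the urn separate with probability bounded below.

Choose $\alpha\in(1,\operatorname{Re}\lambda)$ that is not the real part of an eigenvalue of $A$. Split $x=x^++x^-$ along the spectral subspaces with real parts above and below $\alpha$. Lyapunov's matrix equation gives positive definite quadratic forms $Q_\pm$ on these subspaces with $\nabla Q_\pm(x)\cdot(A-\alpha)x=\pm|x|^2$.

By Lemma 2, $(R(v)-y)^+\ne0$ for some $v\in I^m$. So for large $\beta$, the form $Q(x)=\beta Q_+(x^+)-Q_-(x^-)$ satisfies
$$\nabla Q(x)\cdot Ax\ge2\alpha Q(x)+2c|x|^2,\qquad\kappa:=\sum_vp_v(\theta)Q(R(v)-y)>0 .$$

Let $U,U'$ be conditionally independent continuations after time $N$, and use their joint filtration. Let $D_n=U_n-U_n'$. Let $\tau$ be the first $n\ge N$ at which $U_n/n$ or $U_n'/n$ lies outside $O$. For $n<\tau$, (1) gives
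$$\big|\mathbb E_n(D_{n+1}-D_n)-AD_n/n\big|\le\sup_O\|DF-A\|\,|D_n|/n+C/n .$$
Also, $\mathbb E_nQ(D_{n+1}-D_n)$ is arbitrarily close to $2\kappa$ when $O$ is small and $N$ is large. Using $C|D_n|\le\frac c2|D_n|^2+C'$, we obtain, for such $O$ and $N$,
$$\mathbb E_n[Q(D_{n+1})-Q(D_n)]\ge\frac{2\alpha Q(D_n)+c|D_n|^2}n+\kappa .$$

Set
$$\mu=2\alpha-1>1,\qquad X_n=\frac{Q(D_n)}n+\frac\kappa\mu,\qquad w_n=\frac{c|D_n|^2}{n(n+1)},$$
and $\Delta_{n+1}=X_{n+1}-X_n$. Then $\mathbb E_n\Delta_{n+1}\ge\mu X_n/(n+1)+w_n$.

Since $|D_n|\le Cn$, we have $|\Delta_{n+1}|\le C(|D_n|+1)/n\le C$. Since $\kappa/\mu\le X_n+C|D_n|^2/n$, this gives $\Delta_{n+1}^2\le C(X_n/n+w_n)$ when $X_n>0$. Thus (3) holds.

Now $X_N=\kappa/\mu$ and $|X_n|\le Cn=o(n^\mu)$. Lemma 1(i) therefore yields
$$\mathbb P_N(U_n/n\in O\text{ for all }n\ge N)^2=\mathbb P_N(\tau=\infty)\le e^{-c_0\kappa/\mu}<1$$
for all large $N$. Lévy's 0–1 law gives (5).

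**Weakly repelling equilibria.** Put $z_n=Z_n-\theta$. We work on $\{U_n/n\in O\}$ for a small ball $O$ around $y$, with $n$ large. In both cases below, $\Delta_{n+1}=X_{n+1}-X_n$.

Suppose that $\theta$ is not a vertex. Then $R(v)\ne\sigma(R(v))\theta$ for some $v\in I^m$. Otherwise $h(x)=\sigma(F(x))(\theta-x)$ on the face spanned by $I$, which contradicts weak repulsion. Hence (4) gives
$$\mathbb E_n|z_{n+1}|^2\ge|z_n|^2+(2c-C|z_n|)n^{-2}\ge|z_n|^2+cn^{-2}.$$
So $X_n=n|z_n|^2+c$ satisfies $\mathbb E_n\Delta_{n+1}\ge X_n/n$ and $|\Delta_{n+1}|\le C(|z_n|+1/n)$. Thus (3) holds with $\mu=1$ and $w_n=0$. On $\Omega_\theta$ we have $X_n/n\to0$, so Lemma 1(ii) gives $\mathbb P(\Omega_\theta)=0$.

Suppose that $\theta=\mathbf e_i$. By Lemma 2, the sample $(i,\dots,i)$ changes $z_n$ by $O(|z_n|/n)$. For any other sample $v$, both its probability and $p_v(Z_n)$ contain a factor $Z_{n,j}$ with $j\ne i$. So both are $O(|z_n|)$, and they differ by $O(|z_n|/n)$. Therefore
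$$\mathbb E_n(z_{n+1}-z_n)=h(Z_n)/T_n+O(|z_n|/n^2).$$
Convexity of the norm and weak repulsion give $\mathbb E_n|z_{n+1}|\ge(1-Cn^{-2})|z_n|$.

For $X_n=n|z_n|$, the same estimates give $|\Delta_{n+1}|\le C$ and $\mathbb E_n\Delta_{n+1}^2\le C|z_n|$. Thus (3) holds with $\mu=1$. By Lemma 1(ii), $n|z_n|\to0$ a.s. on $\Omega_\theta$. Since ball counts are integers, $z_n=0$ eventually. ∎

## 5. Stable equilibria and Theorem 1(c)

From now on $\theta$ is stable. Put $B=A-\mathrm{Id}$ and $g(x)=F(y+x)-y-x$. Then $Dg(0)=B$, and all eigenvalues of $B$ have negative real part.

**Lemma 4.** There is $\varepsilon\in(0,\frac14)$ such that $\|n^B\|=o(n^{-2\varepsilon})$ and the times $\tau_N=\inf\{n\ge N:|x_n|>n^{-\varepsilon}\}$ satisfy:

(i) $\Omega_\theta=\bigcup_N\{\tau_N=\infty\}$ a.s.;

(ii) $\mathbb P_N(\tau_N<\infty)\le CN^{-2\varepsilon}$ on $\{|x_N|\le N^{-2\varepsilon}\}$.

*Proof.* For small $\varepsilon$ and $r_0$, there is a positive definite quadratic form $Q$ with $\nabla Q\cdot g\le-5\varepsilon Q$ on $\{|x|\le r_0\}$. We have
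$$x_{n+1}-x_n=\frac{R(\xi_{n+1})-y-x_n}{n+1}.$$
So on $\{|x_n|\le r_0\}$,
$$\mathbb E_nQ(x_{n+1})\le\Big(1-\frac{5\varepsilon}{n+1}\Big)Q(x_n)+Cn^{-2}.$$
Hence $n^{4\varepsilon}Q(x_n)+C'n^{4\varepsilon-1}$, started at a large time and stopped when $|x_n|>r_0$, is a nonnegative supermartingale. It is a.s. bounded, so $|x_n|=O(n^{-2\varepsilon})$ a.s. on $\Omega_\theta$. This proves (i).

In (ii), the supermartingale starts below a constant and is at least $cN^{2\varepsilon}$ at time $\tau_N$. The maximal inequality concludes the proof. ∎

Let $C_R=|\mathcal V|^2\max_v|R(v)|$. Put $m_0=m$ if $R\ge0$, and $m_0=m+C_R$ otherwise.

**Lemma 5 (steering).** Suppose the urn is in a state $u$ with $u_i\ge m_0$ for all $i\in I$. Let $p'$ be a probability vector on $I^m$ such that $y'=\sum_vp'_vR(v)\ge0$. Then for every $k$, the urn can move in $k$ steps to within distance $C_R$ of $u+ky'$.

*Proof.* After $j$ steps, choose a sample $v\in I^m$ that has been used at most $jp'_v$ times. By induction, each count after $j$ steps is at most $jp'_v+1$. The counts sum to $j$, so each is at least $jp'_v-|\mathcal V|$.

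The state therefore stays within $C_R$ of $u+jy'$. Every colour in $I$ keeps at least $m$ balls, so each chosen sample has positive probability. ∎

*Proof of Theorem 1(c).* Necessity holds because $U_{n,i}\to\infty$ on $\Omega_\theta$ for $i\in I$. For sufficiency, apply Lemma 5 with $p'=p(\theta)$. For every large $N$, it gives $|x_N|\le C/N$ with positive probability. Now apply Lemma 4(ii). ∎

## 6. Linearization and proof of Theorem 2

**Step 1: a change of variables.** We use a time-dependent version of the Poincaré–Dulac normal form. Allowing polynomial dependence on time removes the need for non-resonance conditions.

Fix an integer $k_0>2/\varepsilon$. We claim that there is a polynomial map $q(t,x)=x+\sum_{j=2}^{k_0}q_j(t,x)$, with $q_j$ homogeneous of degree $j$ in $x$, such that
$$\partial_tq+(D_xq)g-Bq=O(t^C|x|^{k_0+1})\qquad(t\ge1,\ |x|\le r_0).\tag{6}$$
Indeed, in degree $j$ we must solve $\partial_tq_j+\mathcal L_jq_j=f_j$. Here $\mathcal L_jw=(Dw)Bx-Bw$ acts on a finite-dimensional space, and $f_j$ is a polynomial in $t$ determined by lower degrees. On the spectral subspace where $\mathcal L_j$ is nilpotent, variation of constants gives a polynomial solution. On the complementary one, use the finite sum $\sum_i(-1)^i\mathcal L_j^{-i-1}\partial_t^if_j$.

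Let $\psi(t,\cdot)$ be the formal inverse of $q(t,\cdot)$, truncated at degree $k_0$. It is a polynomial of the form stated in Theorem 2, and
$$\psi(t,q(t,x))=x+O(t^C|x|^{k_0+1}).\tag{7}$$

Put
$$f(t,u)=t\,q(\log t,u/t-y),\qquad H_n=f(n,U_n).$$
With $x=u/t-y$, equation (6) becomes
$$\partial_tf+(D_uf)F(u/t)=Af/t+O(|x|^{k_0+1}\log^Ct).$$
For small $x$, we have $D_uf=\mathrm{Id}+O(|x|\log^Ct)$, and all second derivatives of $f$ are $O(t^{-1}\log^Ct)$. On $\{|x_n|\le n^{-\varepsilon}\}$ and for $n\ge n_0$, Taylor's formula now gives
$$H_{n+1}=(1+\tfrac1n)^AH_n+D_uf(n,U_n)\big(R(\xi_{n+1})-F(U_n/n)\big)+O(n^{-1}\log^Cn).\tag{8}$$

**Step 2: independent noise.** Enlarge the filtration as follows. Given the past, couple $\xi_{n+1}$ maximally with a sample $\xi_{n+1}^*$ of law $p(\theta)$. The vectors $\eta_n=R(\xi_n^*)-y$ are then i.i.d., bounded and centred, with covariance $\Gamma$. The sequence $(\eta_k)_{k>n}$ is independent of $\mathcal F_n$.

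When $n\ge n_0$ and $|x_n|\le n^{-\varepsilon}$, define
$$r_{n+1}=H_{n+1}-(1+\tfrac1n)^AH_n-\eta_{n+1}.$$
Otherwise put $r_{n+1}=0$. In the first case $\mathbb P_n(\xi_{n+1}\ne\xi^*_{n+1})\le Cn^{-\varepsilon}$. So with $\delta=\varepsilon/2$, (1) and (8) give the deterministic bounds
$$|\mathbb E_nr_{n+1}|\le Cn^{-1/2-\delta},\qquad\mathbb E_n|r_{n+1}|^2\le Cn^{-2\delta}.\tag{9}$$
On $\{\tau_N=\infty\}$, for $n\ge N\ge n_0$,
$$n^{-A}H_n=N^{-A}H_N+\sum_{k=N+1}^nk^{-A}(\eta_k+r_k).\tag{10}$$

We have $\|k^{-A}P_+\|\le Ck^{-1/2-c}$. By (9), the series $\sum k^{-A}P_+(\eta_k+r_k)$ is an $L^2$-bounded martingale plus an absolutely convergent series. We may therefore define, a.s. on $\Omega_\theta$,
$$W=\lim_nn^{-A}P_+H_n .$$
By (10), there is a random vector $\Xi$ such that, on $\Omega_\theta$ and for all large $n$,
$$H_n-n^AW=n^A(\mathrm{Id}-P_+)\Xi+\sum_{k\ge1}C_{n,k}(\eta_k+r_k).\tag{11}$$
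Here $C_{n,k}=(n/k)^A(\mathrm{Id}-P_+)$ for $k\le n$, and $C_{n,k}=-(n/k)^AP_+$ for $k>n$.

**Step 3: the Gaussian limit.** Let $P_0=\mathrm{Id}-P_+-P_-$. The Jordan form gives
$$\|C_{n,k}P_\pm\|\le C(n/k)^{1/2\pm c},\qquad\|C_{n,k}P_0\|\le C(n/k)^{1/2}(\log n)^{\nu-1}.$$
The $P_+$ part vanishes for $k\le n$, and the other two parts vanish for $k>n$. It follows that
$$\sup_k\|C_{n,k}\|=o(b_n),\qquad\sum_k\|C_{n,k}\|^2k^{-2\delta}=o(b_n^2),\qquad\sum_k\|C_{n,k}\|k^{-1/2-\delta}=o(b_n).$$
So the first term in (11) is $o(b_n)$, and by (9), $\mathbb E|\sum_kC_{n,k}r_k|=o(b_n)$.

Next,
$$b_n^{-2}\sum_kC_{n,k}\Gamma C_{n,k}^{\mathsf T}\to\Sigma.$$
If $P_0=0$, this is convergence of Riemann sums. If $P_0\ne0$, the $P_\pm$ parts of $\sum_kC_{n,k}\eta_k$ are $O(\sqrt n)$ in $L^2$ and are negligible. For the $P_0$ part, use the Jordan form and the fact that
$$\sum_{k\le n}k^{-1}(n/k)^{\mathrm i\beta}\log^{2\nu-2}(n/k)$$
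is asymptotic to $(\log n)^{2\nu-1}/(2\nu-1)$ if $\beta=0$, and is $O((\log n)^{2\nu-2})$ otherwise.

Lindeberg's theorem gives $b_n^{-1}\sum_kC_{n,k}\eta_k\Rightarrow\mathcal N(0,\Sigma)$. Deleting finitely many terms does not affect this limit. It therefore holds conditionally on any event of positive probability in any $\mathcal F_N$, and by approximation on any event of positive probability. Hence, given $\mathcal E\subset\Omega_\theta$,
$$(H_n-n^AW)/b_n\Rightarrow\mathcal N(0,\Sigma).\tag{12}$$

**Step 4: an almost sure bound.** Fix a small $\gamma>0$. By (9), $\sum k^{-1/2-\gamma}(\eta_k+r_k)$ converges a.s. Kronecker's lemma gives $\sum_{j\le k}(\eta_j+r_j)=o(k^{1/2+\gamma})$.

For $k\ne n$ we have $\|C_{n,k+1}-C_{n,k}\|\le C\|C_{n,k}\|/k$. Also, $\|C_{n,k}\|$ is at most $C(n/k)^{(1+\gamma)/2}$ for $k\le n$, and at most $C(n/k)^{1/2+2\gamma}$ for $k>n$. Summation by parts in (11) yields
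$$H_n-n^AW=O(n^{1/2+\gamma})\quad\text{a.s. on }\Omega_\theta.\tag{13}$$

**Step 5: return to $U_n$.** On $\Omega_\theta$, (7) gives $x_n=\psi(\log n,H_n/n)+o(1/n)$. Both $H_n/n$ and $n^BW$ are $O(n^{-\varepsilon})$, so $D_z\psi=\mathrm{Id}+o(1)$ on the segment between them. Thus
$$U_n-ny_n=(\mathrm{Id}+o(1))(H_n-n^AW)+o(1).$$
The claims about $U_n$ follow from (12) and (13). Those about $Z_n$ follow because $u\mapsto u/\sigma(u)$ is smooth near $y$, with derivative $\Pi$ at $y$. For (2), note that the nonlinear terms are $O(n^{2(a-1)}\log^Cn)=o(n^{a-1})$. ∎

## 7. Proof of Theorem 3

The key step is that the tail of the series defining $W$ is close to a Gaussian in *total variation*, although all its terms are discrete. The idea of comparing with a conditionally Gaussian variable at a suitable scale is due to Fournier and Printems [FP] and Debussche and Romito [DR], for stochastic differential equations. We apply it at every scale of the dilation group $s^{\frac12\mathrm{Id}-A}$.

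**Lemma 6.** Let $A$ act on a Euclidean space, with all eigenvalues of real part greater than $\frac12$. Let $(\eta_k)$ be adapted, i.i.d., bounded and centred, with nondegenerate covariance, and with $(\eta_k)_{k>n}$ independent of $\mathcal F_n$. Let $(r_k)$ be adapted and satisfy (9), with $\delta\le\frac12$. Put
$$Y_N=\sum_{k>N}k^{-A}(\eta_k+r_k),\qquad G_N=\sum_{k>N}k^{-A}\eta_k',$$
where the $\eta'_k$ are independent centred Gaussians with the same covariance as $\eta_k$. Then
$$\|\operatorname{Law}(Y_N\mid\mathcal F_N)-\operatorname{Law}(G_N)\|_{TV}\le CN^{-c},$$
and $\operatorname{Law}(Y_N\mid\mathcal F_N)$ is absolutely continuous.

*Proof.* Work conditionally on $\mathcal F_N$, and take $(\eta_k')$ independent of everything else. Put $L_s=s^{\frac12\mathrm{Id}-A}$, so that $L_sL_t=L_{st}$. There are $\alpha,\beta>0$ such that
$$\|L_s\|\le Cs^{-\alpha},\qquad\|L_s^{-1}\|\le Cs^\beta\qquad(s\ge1).$$
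Note that $L_n^{-1}k^{-A}=k^{-1/2}L_{k/n}$.

The terms with $n<k\le2n$ show that $\operatorname{Cov}(L_n^{-1}G_n)\ge c\,\mathrm{Id}$. So the density $g_n$ of $G_n$ satisfies
$$\|g_n(\cdot-u)-g_n\|_1\le C|L_n^{-1}u|.\tag{14}$$

For a Schwartz function $\phi$, put $\phi_s(x)=|\det L_s|^{-1}\phi(L_s^{-1}x)$. For a random vector $X$, put $X*\phi_s=\mathbb E\,\phi_s(\cdot-X)$. By (14), for $s\ge n$,
$$\Big\|G_n*\phi_s-\Big(\int\phi\Big)g_n\Big\|_1\le C(s/n)^{-\alpha}.\tag{15}$$

For $N\le n\le s$, the vector $Y_N-Y_n$ is $\mathcal F_n$-measurable. We claim that
$$\|Y_N*\phi_s-(Y_N-Y_n+G_n)*\phi_s\|_1\le C(s/n)^{3\beta}n^{-\delta}.\tag{16}$$
The $L^1$-valued map $x\mapsto\phi_s(\cdot-x)$ has $j$-th derivative in direction $u$ bounded by $C|L_s^{-1}u|^j$, for $j\le3$. For $k>n$ we have $\|L_s^{-1}k^{-A}\|\le C(s/n)^\beta k^{-1/2}$.

First delete all $r_k$ with $k>n$. Splitting them into martingale differences and conditional means, (9) bounds the cost by
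$$C(s/n)^\beta\Big[\Big(\sum_{k>n}k^{-1-2\delta}\Big)^{1/2}+\sum_{k>n}k^{-1-\delta}\Big]\le C(s/n)^\beta n^{-\delta}.$$
Then, conditionally on $\mathcal F_n$, replace each $\eta_k$ with $k>n$ by $\eta'_k$, one at a time, as in Lindeberg's method. The first two moments agree, so the total cost is at most
$$C(s/n)^{3\beta}\sum_{k>n}k^{-3/2}\le C(s/n)^{3\beta}n^{-1/2}.$$
Infinitely many replacements are allowed because the tails of both series tend to $0$ in $L^2$. This proves (16).

Now let $\varphi$ be the standard Gaussian density and put $\chi=\varphi_2-\varphi$. Then $\int\chi=0$ and $\chi_s=\varphi_{2s}-\varphi_s$. Set $\gamma=\delta/(6\beta)$ and $s_0=N^{1+\gamma}$.

For $s\ge s_0$, take $n=\lfloor s^{1/(1+\gamma)}\rfloor\ge N$. Since $G_n$ is independent of $Y_N-Y_n$, (15) and (16) with $\phi=\chi$ give
$$\|Y_N*\varphi_{2s}-Y_N*\varphi_s\|_1\le C(n^{-\delta/2}+n^{-\alpha\gamma})\le Cs^{-c}.$$
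So the sequence $(Y_N*\varphi_{2^js_0})_{j\ge0}$ is Cauchy in $L^1$. It converges weakly to the law of $Y_N$, because $L_s\to0$. Hence $Y_N$ has a density, and this density is within $CN^{-c}$ of $Y_N*\varphi_{s_0}$ in $L^1$.

Finally, (15) and (16) with $\phi=\varphi$, $n=N$ and $s=s_0$ give $\|Y_N*\varphi_{s_0}-g_N\|_1\le CN^{-c}$. ∎

### Proof of Theorem 3(a)

By Lemma 2, $P_*V=E_*$. So $P_*\eta_k$ has nondegenerate covariance on $E_*$, and Lemma 6 applies on $E_*$ to $P_*\eta_k$ and $P_*r_k$. Put $W_N=N^{-A}P_*H_N$. By (10),
$$P_*W=W_N+Y_N\quad\text{on }\{\tau_N=\infty\}.\tag{17}$$
The right side has a density. Taking the union over $N$ in Lemma 4(i) shows that the law of $P_*W$ on $\Omega_\theta$ is absolutely continuous.

For the converse, we first steer the urn towards a prescribed amplitude.

*Claim.* Fix $w\in E_*$. For all large $N$ there is a state $u_N$ with $\mathbb P(U_N=u_N)>0$ such that
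$$|u_N/N-y|\le N^{-2\varepsilon},\qquad P_*f(N,u_N)=N^Aw+O(1).$$

To prove this, consider the map
$$x\mapsto N^Bw-P_*\big(q(\log N,x)-x\big).$$
For large $N$ it is a contraction of the ball in $E_*$ of radius $2|N^Bw|=o(N^{-2\varepsilon})$. Its fixed point $x$ satisfies $P_*q(\log N,x)=N^Bw$.

We have $x\in V=\{\sum_{v\in I^m}c_vR(v):\sum c_v=0\}$, and $p_v(\theta)>0$ on $I^m$. So for large $N$, the vector $y+x$ is nonnegative and is a convex combination of the $R(v)$ with $v\in I^m$.

Since $\mathbb P(\Omega_\theta)>0$, the urn can reach, at some fixed time, a state to which Lemma 5 applies. From there it can reach $u_N=N(y+x)+O(1)$ at time $N$. Since $D_uf=\mathrm{Id}+o(1)$ between $N(y+x)$ and $u_N$, the claim follows.

Now let $D\subset E_*$ be a bounded Borel set with $\mathbb P(\Omega_\theta,\ P_*W\in D)=0$. On $\{U_N=u_N\}$ we have $|L_N^{-1}(W_N-w)|=O(N^{-1/2})$. Using (14), Lemma 6, (17) and Lemma 4(ii), we get
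$$\begin{aligned}\mathbb P(w+G_N\in D)&\le\mathbb P(W_N+Y_N\in D\mid U_N=u_N)+o(1)\\&\le\mathbb P(\tau_N<\infty\mid U_N=u_N)+o(1)\longrightarrow0 .\end{aligned}$$
This holds for every $w$. Let $D'$ be the closed $1$-neighbourhood of $D$. By Fubini's theorem and dominated convergence,
$$\operatorname{Leb}(D)\,\mathbb P(|G_N|\le1)\le\int_{D'}\mathbb P(w+G_N\in D)\,dw\longrightarrow0 .$$
Since $G_N\to0$ in probability, $\operatorname{Leb}(D)=0$. ∎

### Proof of Theorem 3(b)

The kernel of $\Pi$ is $\mathbb R\theta\subset\ker A$, so $\Pi$ is injective on $E_+$. By (2) and the Jordan form, it suffices to show that $P_\lambda W\ne0$ for some $\lambda$ with $\operatorname{Re}\lambda=a$.

If no eigenvalue of $M$ has real part $a$, this follows from part (a). Part (a) also shows that $P_*W$ a.s. avoids any given proper subspace of $E_*$. This identifies $j$ when $\theta$ is interior.

Otherwise, Lemma 3 applies with $\mu=a$, and (3) holds on $\mathcal A_n=\{|x_n|\le n^{-\varepsilon}\}$. Lemma 1(ii) gives
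$$\liminf n^{-a}\,\ell\cdot U_n>0\quad\text{a.s. on }\Omega_\theta\cap\mathcal S .$$
Since $\ell\cdot U_n=T_n\,\ell\cdot(Z_n-\theta)$, the difference $Z_n-\theta$ is not $o(n^{a-1})$. By (2), some $P_\lambda W$ with $\operatorname{Re}\lambda=a$ is nonzero. ∎

## 8. Applications

**An example left open in [LMS].** In Example 4.2.2 of [LMS], (A2) fails, and convergence to $(\frac15,\frac25,\frac25)$ is supported only by simulation. In the coordinates $s=x_2+x_3$ and $t=x_2-x_3$, its vector field is
$$\dot s=-\tfrac52s(s-\tfrac45)-\tfrac12t^2,\qquad\dot t=-(6-3s)t .$$
The derivative of $(s-\frac45)^2+t^2$ along the flow is
$$-5s(s-\tfrac45)^2-(\tfrac{56}5-5s)t^2,$$
so this is a strict Lyapunov function. The only other zero is $(1,0,0)$, with eigenvalues $2$ and $-6$. By Theorem 1, $Z_n\to(\frac15,\frac25,\frac25)$ a.s. whenever all three colours are initially present.

**A slow unbalanced urn.** Take $d=m=2$. Add $(3,1)$, $(1,1)$ or $(1,3)$ according to whether two, one or no balls of colour 1 are drawn. With $t=x_1-x_2$, the flow is $\dot t=-t(1+t^2)$. Here $\omega=3$ and $a=\frac23$. So $n^{1/3}(Z_{n,1}-\frac12)$ converges a.s., and its limit has an a.e. positive density on $\mathbb R$.

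**Generalized elephant random walks.** In [MRS], a walk $S_n=2U_n-n$ steps to the right with conditional probability $F(U_n/n)\in(0,1)$, where $U_n$ counts its right steps. The authors ask about the law of the supercritical limit. They also conjecture transience in that regime, assuming that $F$ is differentiable near its fixed point.

**Corollary.** Suppose that $U_n/n\to y\in(0,1)$ a.s., that $F$ has a Lipschitz derivative near $y$, and that $a=F'(y)\in(\frac12,1)$. Then the law of
$$L=\lim n^{1-a}\big(S_n/n-(2y-1)\big)$$
is equivalent to Lebesgue measure on $\mathbb R$. In particular, $L\ne0$ a.s., and the walk is transient.

*Proof.* Apply Lemma 4, Steps 1–2 of Section 6 and the proof of Theorem 3(a) in dimension one, with increments in $\{0,1\}$ and $A=a$. The noise is nondegenerate. Both steps are always possible, so the steering of Lemma 5 is available.

Higher smoothness was used only to construct $q$. Near $0$, take instead
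$$q(x)=x\exp\int_0^x\Big(\frac B{g(s)}-\frac1s\Big)ds .$$
The integrand is bounded. We have $q'g=Bq$ and $q'(0)=1$, and $q''=q'(B-g')/g$ is bounded for $x\neq0$ near $0$. Thus (6) holds with no remainder and $q'$ is Lipschitz. This is all that (8) and the Claim require. Since $q(x)\sim x$, we have $L=2W$. ∎
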